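\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sO}{\mathsf O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathfrak C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\m}{\mathfrak m}
\newcommand{\cV}{\check{\mathbf V}}
\newcommand{\LL}{\mathbf L}
\newcommand{\rbar}{\bar r}
\newcommand{\so}{\sigma^\circ}
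\newcommand{\sbar}{\bar\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\wtimes}{\mathbin{\widehat\otimes}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cris}{\mathrm{cr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\hT}{\widehat{\mathrm T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Arithmetic actions for $\GL_2(\Qp)$ at every residual representation}
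\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caraiani, Emerton, Gee, Geraghty, Pa\v sk\=unas and Shin axiomatized the output of Taylor--Wiles--Kisin patching for $\GL_2(\Qp)$. We classify the modules satisfying their axioms for every prime $p$ and every residual representation, without the multiplicity one axiom. They are exactly the tensor products of one purely local module with maximal Cohen--Macaulay modules that are flat over the framed deformation ring. This removes all residual hypotheses from their uniqueness theorem and identifies the patched module in the residually scalar case. The classification extends to products of copies of $\GL_2(\Qp)$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the patched module of \cite{CEG1} for $\GL_2(\Qp)$ with no hypothesis on the residual representation. We do so by classifying, at every prime $p$, all modules that share its formal properties.

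\subsection{Background}
Let $E/\Qp$ be a sufficiently large finite extension, with integers $\OO$, uniformizer $\varpi$ and residue field $\F$. Put $G=\GL_2(\Qp)$, $K=\GL_2(\Zp)$ and $\Gamma=G_{\Qp}$. Fix a continuous $\rbar:\Gamma\to\GL_2(\F)$. Let $R$ be its universal framed deformation ring and $r$ the universal lift.

For odd $p$, the paper \cite{CEG1} constructs an $R$-algebra $R_\infty$ and an $R_\infty[G]$-module $M_\infty$ from automorphic forms, after many global choices. The sequel \cite{CEG2} isolates four properties of $M_\infty$, one of which includes a multiplicity one condition. It proves that they determine the module, provided that $R_\infty$ is a power series ring over the deformation ring and
\begin{equation}\label{H}
p>2,\qquad \End_\Gamma(\rbar)=\F,\qquad \rbar\not\cong\mat{\omega}{*}{0}{1}\otimes\chi .
\end{equation}
The module is then an extension of scalars of a projective envelope. For $\rbar$ with scalar semisimplification, a formula for $M_\infty$ is conjectured at the end of \cite[\S6]{CEG2}.

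Gee--Newton \cite{GN} extended the uniqueness theorem to products of copies of $\mathrm{PGL}_2(\Qp)$ under hypotheses of the same kind. Beyond \eqref{H}, the closest results we know are those of Tung \cite{Tu1,Tu2}. He applied Colmez's functor $\cV$ to the patched module for all $\rbar$ and $p$, and identified the fibres of $\cV(M_\infty)$ at absolutely irreducible points of characteristic zero. Pan \cite{Pan} and Pa\v sk\=unas--Tung \cite{PT} proved compatibility at the level of pseudorepresentations. These results do not determine the module integrally, or along the reducible locus. On the local side, universal families of representations of $G$ have been constructed for $p\ge5$ in \cite{JNW,DEG}; see \cite{Do} for $p=3$. For modular curves, where $q$-expansions are available, Emerton \cite{Em3} and Colmez--Wang \cite{CW} describe completed cohomology integrally under restrictions on $\rbar$.

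\subsection{Arithmetic actions}
For $a\in\mathbb Z$ and $b\ge0$ let $\so=\det^a\otimes\Sym^b\OO^2$ and $\sigma=\sigma_{a,b}=\so[1/p]$. Let $R(\sigma)$ be Kisin's crystalline quotient of $R$ with Hodge--Tate weights $(1-a,-a-b)$. Let
\[
\eta:\cH(\sigma)=\End_G(\cInd_K^G\sigma)\to R(\sigma)[1/p]
\]
be the map that interpolates the classical correspondence \cite[\S2]{CEG2}. For a compact $\OO[[K]]$-module $M$ and a continuous representation $\tau$ of $K$ on a finite $\OO$-module, put $M(\tau)=\Hom_K(\tau,M^\vee)^\vee$, where $\vee$ is Pontryagin duality.

\begin{defn}\label{def}
Let $R_\infty$ be a flat complete local noetherian $R$-algebra with residue field $\F$, and put $R_\infty(\sigma)=R_\infty\otimes_RR(\sigma)$. A non-zero $R_\infty[G]$-module $M$ is \emph{arithmetic} if:
\begin{itemize}
\item[(AA1)] $M$ is finitely generated over $R_\infty[[K]]$;
\item[(AA2)] $M$ is a projective compact $\OO[[K]]$-module;
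\item[(AA3)] each $M(\so)$ is zero or a maximal Cohen--Macaulay $R_\infty(\sigma)$-module;
\item[(AA4)] each $\cH(\sigma)$ acts on $M(\so)[1/p]$ through $\eta$.
\end{itemize}
\end{defn}

These are the axioms of \cite{CEG2} with two requirements dropped: $R_\infty$ need not be a power series ring, and $M(\so)[1/p]$ need not have rank one on its support.

\subsection{The classification}
In \S\ref{s2} we attach to $\rbar$ a compact $R[G]$-module $L$. It is characterized by $\cV(L)=r$ and the absence of invariants and coinvariants under $\SL_2(\Qp)$.

\begin{thm}\label{main}
Let $p$ be any prime and let $\rbar$ be arbitrary.
\begin{enumerate}
\item The module $L$ is arithmetic over $R$, and each $L(\so)[1/p]$ is locally free of rank one over $R(\sigma)[1/p]$.
\item For every $R_\infty$, the functor $N\mapsto L\wtimes_RN$ is an equivalence from non-zero maximal Cohen--Macaulay $R_\infty$-modules that are flat over $R$ to arithmetic $R_\infty[G]$-modules.
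\item If $R_\infty=R[[x_1,\dots,x_d]]$, then every arithmetic module is isomorphic to $(L\wtimes_RR_\infty)^{\oplus n}$ for some $n\geq1$. The multiplicity one condition of \cite{CEG2} holds if and only if $n=1$.
\end{enumerate}
\end{thm}

Under \eqref{H}, part (3) identifies $L$ with the projective envelope of \cite{CEG2}, with scalars extended to $R$. For scalar semisimplification it gives the formula conjectured there when $R_\infty$ is a power series ring over $R$, and part (2) gives the form that this formula takes in general (Corollary \ref{scalarcor}). Theorem \ref{products} treats products of copies of $G$.

The proof has two steps. The first shows that $\cV(M)\cong r\otimes_RN$ for some $N$. Traces cannot prove this along the reducible locus, where $R[\Gamma]\to M_2(R)$ is not surjective. We show that the missing information is carried by the ordinary part of $M$, and extend the action of $R[\Gamma]$ on $\cV(M)$ to $M_2(R)$. This step uses no Cohen--Macaulay hypothesis.

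The second step shows that $N$ is free when $R_\infty$ is a power series ring. It is not hard to see that $N$ is maximal Cohen--Macaulay, but $R$ can be singular and even non-factorial. We restrict $N$ to the scheme of $\Gamma$-stable lines in $r$ and use the rigidity of Tor. When $p=2$ and $\rbar$ is scalar this scheme contains a projective line, and a comparison of degrees on that line finishes the proof.

\begin{rem}
Unlike the uniqueness proof of \cite{CEG2}, ours uses Colmez's functor throughout. Uniqueness is proved by local arguments. Patching (\cite{CEG1} for odd $p$, \cite{Tu2} for $p=2$) is used only to prove that $L$ is arithmetic. The density arguments of \S\ref{s3} follow \cite{Em3,CDP1,Tu1}, and Lemma \ref{hida} is Hida theory. Schemes of stable lines are familiar from the study of ordinary deformation rings, as in \cite{Sn}. The use of depth to force the vanishing of Tor follows Auslander and Huneke--Wiegand \cite{HW}.
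\end{rem}

\subsection{Outline of the paper}
Section \ref{s2} constructs $L$, and \S\ref{s3} extracts two compatibilities from the axioms. The two steps above occupy \S\ref{s4} and \S\ref{s5}. Section \ref{s6} proves existence and draws the consequences for patched modules. Section \ref{s7} treats products.

\subsection{Notation}
Normalizations are those of \cite{CEG2}. Characters of $\Gamma$ and $\Qp^\times$ are identified so that the cyclotomic character is $\ve(x)=x|x|$. It has Hodge--Tate weight $-1$ and reduction $\omega$. Let $G^1=\SL_2(\Qp)$. Let $Z$ be the centre of $G$, $T$ the diagonal torus, $T_0=T\cap K$, $U$ the upper unipotent subgroup, $\bar B$ the lower Borel subgroup, and $I$ the upper Iwahori subgroup. Put $\nu=\{\pm1\}\subset Z$ if $p=2$, and $\nu=1$ otherwise.

Let $R^+$ be the quotient of $R$ on which $\ve\det r$ is trivial on $\nu$. By \cite{BIP}, the ring $R$ is reduced and is flat over $\OO[\nu]$ via $\ve\det r$, and $R^+$ is a normal domain and a complete intersection of dimension $9$. By \cite[Thm.~3.3.8]{Ki}, a non-zero $R(\sigma)$ is equidimensional of dimension $6$, with regular generic fibre.

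\section{Colmez's functor and the module $L$}\label{s2}

Let $\CC$ be the Pontryagin dual of the category of locally admissible smooth representations of $G$ on torsion $\OO$-modules. No central character is fixed. We let $\zeta$ denote the action of $Z$ on $X\in\CC$ transpose to its action on $X^\vee$. Since $G^1$ is perfect, the objects with trivial $G^1$-action are closed under extensions.

\subsection{Ordinary parts}
For locally admissible $\pi$, Emerton's $\Ord\pi$ is the summand of $\pi^{U\cap K}$ on which $U_p=\sum_{i=0}^{p-1}\mat{p}{i}{0}{1}$ is bijective. Let $e$ be the projection onto it, and put $X^\ord=(\Ord X^\vee)^\vee$. If $D$ is dual to a locally admissible representation of $T$, we write the transposed action of $T$ as $\delta_1\otimes\delta_2\ve$, and let $\Gamma$ act on $D$ by $\delta_2$. Put $\cI(D)=(\Ind_{\bar B}^GD^\vee)^\vee$.

By \cite[I, Thm.~4.4.6; II, \S3.6]{Em1} we have $\Hom(X,\cI(D))=\Hom_T(X^\ord,D)$, and a short exact sequence $0\to X_1\to X_2\to X_3\to0$ gives an exact sequence
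\begin{equation}\label{six}
0\to X_1^U\to X_2^U\to X_3^U\to X_1^\ord\to X_2^\ord\to X_3^\ord\to0 .
\end{equation}
Here the $T$-action on the $X_i^U$ is twisted by a fixed character. If $G^1$ acts trivially on $X$, then $X^\ord=0$, and $\delta_2=\ve\delta_1$ for the twisted action on $X^U=X$. It follows that $\cI(D)^{G^1}=0$. By Frobenius reciprocity, $X^U=0$ if and only if $\Hom(\cI(D),X)=0$ for all $D$.

\subsection{Colmez's functor}
Colmez's functor $\mathbf V$ \cite{Co} is defined and exact on all admissible representations of finite length, with or without a central character (\cite{Em2}, \cite[\S3.2]{Em3}). Put $\cV(X)=\mathbf V(X^\vee)^\vee\otimes\zeta$ for $X$ of finite length, and extend by projective limits. This is an exact functor from $\CC$ to compact $\OO$-modules with an action of $\Gamma\times Z$, where $Z$ acts by $\zeta$. For a Banach representation one applies $\cV$ to the dual of a unit ball and inverts $p$. A two-dimensional representation $\rho$ of $\Gamma$ is always given the $Z$-action $\ve\det\rho$. We use the following results.
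\begin{itemize}
\item[(V1)] $\cV(X)=0$ if and only if $G^1$ acts trivially on $X$. The remaining irreducible objects have irreducible images \cite{Co}.
\item[(V2)] For a fixed central character, $\cV$ is fully faithful on the quotient category by the $G^1$-trivial objects. This holds for all $p$; see \cite[\S1.1]{PT} and the references there.
\item[(V3)] $\cV(\cI(D))\cong D$, naturally in $D$.
\item[(V4)] After a finite extension of scalars, every two-dimensional $p$-adic representation of $\Gamma$ is $\cV$ of an admissible unitary Banach representation \cite{Co,CDP1,CDP2}.
\end{itemize}
Statement (V3) is in \cite{Co} for characters. It follows in general because an exact functor of $D$ is determined by its values on the universal deformations of characters, whose coefficient rings are reduced and $\OO$-flat.

\begin{lem}\label{ff}
If $X_{G^1}=0$ and $(X')^{G^1}=0$, then $\Hom(X,X')=\Hom_{\Gamma\times Z}(\cV X,\cV X')$. The essential image of $\cV$ is closed under products and subquotients. If $X_{G^1}=0$, then $X^\ord$ is the largest quotient $\cV(X)^\ab$ of $\cV(X)$ on which $\Gamma$ acts through $\Gamma^\ab$.
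\end{lem}

\begin{proof}
First work with objects of finite length, modulo the $G^1$-trivial ones. We may extend scalars. On this category $\cV$ is exact and faithful, and by (V2) it is fully faithful on simple objects. Suppose that an extension $X$ of two simple objects has split image. If the two central characters differ, then $X$ splits. Otherwise $\varpi$ kills $\cV(X)$ and $Z$ acts on it by a character. By faithfulness the same holds for $X$, which therefore splits by (V2). Thus $\cV$ is injective on $\Ext^1$ between simple objects, and induction on length shows that it is fully faithful. As it preserves simple objects, its image is closed under subquotients.

The first two claims follow by passing to limits. Indeed, morphisms $X\to X'$ in the quotient category are the morphisms $X\to X'/(X')^{G^1}$ when $X_{G^1}=0$, and $G^1$-invariants commute with projective limits. For the last claim take $X'=\cI(D)$ and use (V3).
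\end{proof}

For $W$ in the essential image there is thus a unique object $\LL(W)$ with $\cV(\LL(W))=W$ and with no $G^1$-invariants or coinvariants. The functor $\LL$ preserves injections, surjections and products. Since $R$ is reduced and $\OO$-flat, $r$ embeds in a product of lattices in its specializations in characteristic zero. By (V4) it lies in the essential image, and hence so does $r\otimes_RN$ for every compact $R$-module $N$.

\begin{defn}
Put $L=\LL(r)$, with the $R$-action given by functoriality.
\end{defn}

A flat compact $R$-module $N$ is a product of copies of $R$, so for such $N$ we have $\LL(r\otimes_RN)=L\wtimes_RN$.

\subsection{Extending morphisms}
Let $H\subset K$ be a torsion-free closed pro-$p$ subgroup, and $H'\subset H$ a closed subgroup. Let $k$ be $\OO$ or $\F$, let $D$ be a compact $k$-module, and let $P$ be a projective compact $k[[H]]$-module. Then
\begin{equation}\label{grade}
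\Ext^i_{k[[H]]}(k[[H/H']]\wtimes_kD,P)=0\qquad(i<\dim H').
\end{equation}
This follows from Shapiro's lemma, since $P$ is a product of copies of $k[[H']]$, and by Lazard's duality $H^i(H',k[[H']])=0$ for $i\ne\dim H'$.

Call $M\in\CC$ \emph{virtually projective} if it is projective over $\OO[[H]]$ for some open subgroup $H$ of $\SL_2(\Zp)$. Such an $M$ has $M^U=0$.

\begin{lem}\label{extend}
Let $M$ be virtually projective, let $X\subset X'$ in $\CC$, and put $C=X'/X$. Suppose that there is a map $C\to\cI(D)$ with $G^1$-trivial kernel and cokernel, where $D$ has a finite filtration with $T\cap G^1$ acting trivially on the graded pieces. Then every map $X\to M$ extends uniquely to $X'$. If $C$ is $G^1$-trivial, the same holds for maps to $M/\varpi$.
\end{lem}

\begin{proof}
Let $H\subset\SL_2(\Zp)$ be a small open subgroup. By \eqref{grade}, $\Ext^i_{\OO[[H]]}(-,M)$ kills $G^1$-trivial objects for $i\le2$. It kills $\cI(D)$ for $i\le1$, because $H$ has finitely many orbits on $\PP^1(\Qp)$, with stabilizers of dimension $2$. So it kills $C$ for $i\le1$, and the map has a unique $H$-equivariant extension. Uniqueness for all small $H$ makes this extension $G$-equivariant. For $G^1$-trivial $C$ we also get $\Ext^{i}_{\OO[[H]]}(C,M/\varpi)=0$ for $i\le1$.
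\end{proof}

\section{Arithmetic modules and their ordinary parts}\label{s3}

Choose elements $x_1,\dots,x_d$ of $R_\infty$ lifting a system of parameters of $R_\infty/\m_RR_\infty$. Then $R_\infty$ is finite over $R[[x_1,\dots,x_d]]$, and by flatness a non-zero $R_\infty(\sigma)$ has dimension $d+6$. So an arithmetic module remains arithmetic over this power series ring. \emph{Until the end of \S\ref{s5} we assume that $R_\infty=R[[x_1,\dots,x_d]]$.}

Definition \ref{def} has a variant for $G/\nu$: replace $K$ and $R$ by $K/\nu$ and $R^+$, and use only those $\sigma$ that are trivial on $\nu$. This section applies to the variant as well, with $T_0/\nu$ in place of $T_0$.

\subsection{General crystalline points}\label{general}
We have $\cH(\sigma)=E[T_p,S_p^{\pm1}]$, and $\eta$ carries $X^2-T_pX+p^{b+1}S_p$ to the characteristic polynomial of $p^{a+b}\varphi$ on $D_{\mathrm{cris}}$ \cite[\S2]{CEG2}. Call a closed point of $\cH(\sigma)$, or of $R_\infty(\sigma)[1/p]$, \emph{general} if the ratio of the two roots is not $1$ or $p^{\pm1}$. Every infinitesimal deformation of $\varphi$ comes from a crystalline deformation. Hence the general points form a dense open subset of $\Spec R_\infty(\sigma)[1/p]$.

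Let $y$ be general, with image $\lambda$ in $\Spec\cH(\sigma)$, and put $\Psi_\lambda=\cInd_K^G\sigma\otimes_{\cH(\sigma)}k(y)$. Its universal unitary completion $\widehat\Psi_\lambda$ is admissible and topologically irreducible. There are two cases.
\begin{itemize}
\item If $\lambda(T_p)$ is not a unit, then $r_y$ is irreducible and $\cV(\widehat\Psi_\lambda)=r_y$, by \cite{BB,Co}.
\item If $\lambda(T_p)$ is a unit, then $r_y=\mat{\delta_1}{*}{0}{\delta_2}$. Here $\delta_1=\ve^{a+b}$ and $\delta_2=\ve^{a-1}$ on $\Zp^\times$, and $\delta_1(p)$ is the unit root. By \cite[Prop.~2.2.1]{BE}, $\widehat\Psi_\lambda$ is the continuous induction of $\delta_1\otimes\delta_2\ve$ from $\bar B$, so $\cV(\widehat\Psi_\lambda)=\delta_2$.
\end{itemize}

Let $v\in\so$ be the highest weight vector and $\kappa=\kappa_{a,b}$ the character of $T_0$ acting on it. Let $M^\ord_\kappa$ be the dual of the $\kappa$-eigenspace in $\Ord M^\vee$, and let $\iota:M^\ord_\kappa\to M(\so)$ be dual to $f\mapsto e(f(v))$. Write $M(\so)^\ord$ for the summand of $M(\so)$ on which $T_p$ is invertible.

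\begin{lem}\label{hida}
Let $M$ be arithmetic. Then $M\in\CC$, and the following hold.
\begin{enumerate}
\item $M^\ord$ is projective over $\OO[[T_0]]$, and $M^\ord_\kappa/\varpi$ is a direct summand of $M(\Ind_I^K\bar\kappa)$.
\item $T_p\iota=\iota(U_p+p^{b+1}S_pU_p^{-1})$, and $\iota$ is injective if $b\ge1$.
\item If $b=0$, then $U_p^2-S_p$ kills $\ker\iota$. If moreover $M_{G^1}=0$, then $\iota$ has image $M(\so)^\ord$.
\end{enumerate}
\end{lem}

\begin{proof}
By (AA1), $\pi=M^\vee$ is locally admissible, and by (AA2) it is injective over $K$.

(1) Let $I_n\subset K$ consist of the matrices that are upper unipotent modulo $p^n$. The invariants of $T\cap I_n$ in $\Ord\pi$ form the summand $e\pi^{I_n}$ of $\pi^{I_n}$, and $\pi^{I_n}$ is injective over $T_0/(T\cap I_n)$. This gives the first claim, and the case $n=1$ gives the second.

(2) For $f\in\Hom_K(\so,\pi)$ we have
\begin{equation}\label{Tp}
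(T_pf)(v)=U_pf(v)+p^b\diag(1,p)f(v),\qquad U_p\diag(1,p)f(v)=pS_pf(v),
\end{equation}
which gives the formula. As $M(\so)$ is $\OO$-flat, it suffices to prove injectivity modulo $\varpi$. Let $u\ne0$ be a $\bar\kappa$-eigenvector in $(\Ord\pi)[\varpi]$. Write $U_p=T_s\Pi$, with $T_s=\sum_i\mat{i}{1}{1}{0}$ and $\Pi=\mat{0}{1}{p}{0}$. Since $u$ is the image under $T_s$ of an $I$-eigenvector, it generates the unique irreducible quotient of $\Ind_I^K\bar\kappa$ of dimension greater than one \cite[\S2]{BP}. If $b\ge1$, the $K$-span of $v$ in $\so/\varpi$ is a quotient of $\Ind_I^K\bar\kappa$ of dimension greater than one. It therefore maps to $\pi$ by $v\mapsto u$, and this map extends to $\so/\varpi$ by injectivity.

(3) After a twist we may assume $a=0$. On $\pi^I$ we have $\Pi^2=S_p$ and $T_s^2=(p-1)T_s+p$. So the operator $\Phi=e\Pi$ on $e\pi^I$ satisfies $U_p\Phi U_p=S_p((p-1)U_p+p\Phi)$. As $p$ is locally nilpotent, this equation has the unique solution $\Phi=(p-1)S_pU_p(U_p^2-pS_p)^{-1}$. For $u\in e\pi^I$, the vector $(1+T_s)\Pi u$ is $K$-invariant, and $e$ maps it to
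\[
(U_p+\Phi)u=U_p(U_p^2-pS_p)^{-1}(U_p^2-S_p)u .
\]
This proves the first claim.

For the second, let $f$ lie in the part of $\pi^K[\varpi]$ on which $T_p$ is invertible, and suppose that $ef=0$. By \eqref{Tp}, $U_pT_p^nf=U_p^{n+1}f=0$ for large $n$. We have $T_p^nf=f$ for arbitrarily large $n$, so $U_pf=0$. Then $T_pf=\diag(1,p)f$ is fixed by $\SL_2(\Zp)$ and by its conjugate under $\diag(1,p)$. These generate $G^1$, so $f=0$.
\end{proof}

\begin{defn}
An object $M\in\CC$ with a continuous $R$-action is \emph{compatible with $r$} if:
\begin{itemize}
\item[(C1)] $\zeta=\ve\det r$ on $M$, and the annihilator of $r$ in $R[\Gamma]$ kills $\cV(M)$;
\item[(C2)] the annihilator of $r^\ab$ in $R[\Gamma]$ kills $M^\ord$.
\end{itemize}
\end{defn}

\begin{prop}\label{compat}
Every arithmetic module $M$ is compatible with $r$.
\end{prop}

\begin{proof}
By (AA3), $M(\so)[1/p]$ is locally free over the regular ring $R_\infty(\sigma)[1/p]$. So $M(\so)$ embeds in the product of its fibres at general points. By (AA2) and the density of polynomial functions on $K$, the representations $\sigma$ capture $M$ \cite[\S2.4]{CDP1}: their images span a dense subspace of $\Pi(M)=\Hom^{\mathrm{cont}}_\OO(M,E)$. With (AA4), it follows that the images of the maps $\widehat\Psi_\lambda\to\Pi(M)[\m_y]$, for all $\sigma$ and all general $y$, separate the points of $M$. Thus $M$ embeds $R[G]$-linearly in a product of duals of lattices in the $\widehat\Psi_\lambda$. Each $\cV(\widehat\Psi_\lambda)$ is a quotient of $r_y$, which proves (C1).

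The weights $\kappa$ with $b\ge1$ are Zariski dense in $\Spec\OO[[T_0]]$. By Lemma \ref{hida}, $M^\ord$ embeds in the product of the corresponding $M^\ord_\kappa$, and hence in a product of general fibres of the $M(\so)^\ord$. By Hensel's lemma $U_p$ acts there as the unit root of $X^2-T_pX+p^{b+1}S_p$. So $\Gamma$ acts on the fibre at $y$ by the quotient character $\delta_2$ of $r_y$, which proves (C2).
\end{proof}

\section{Factoring out the Galois representation}\label{s4}

Let $A\subset M_2(R)$ be the image of $R[\Gamma]$. Let $\cc\subset A$ be the two-sided ideal generated by the elements $xy-yx$, so that $W^\ab=W/\cc W$ for a compact $A$-module $W$.

\begin{lem}\label{conductor}
The set $\dd=\cc M_2(R)$ is contained in $A$ and kills $r^\ab$.
\end{lem}

\begin{proof}
Put $x^*=\tr(x)-x$. For $x\in A$ and $m\in M_2(R)$, the identity $xm+m^*x^*=\tr(xm)$ gives $xm\equiv mx^*$ modulo $A$. Hence for $x,y\in A$,
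\[
xym\equiv xmy^*\equiv mx^*y^*=m(yx)^*\equiv yxm .
\]
So $\cc$ kills the left $A$-module $M_2(R)/A$. Finally, $\dd r=\cc r$.
\end{proof}

\begin{thm}\label{morita}
Let $M$ be virtually projective and compatible with $r$. Then the action of $A$ on $\cV(M)$ extends uniquely and functorially to $M_2(R)$. Thus $\cV(M)=r\otimes_RN$ for a compact $R$-module $N$, functorial in $M$. There is an exact sequence
\begin{equation}\label{ordseq}
0\to M_{G^1}\to r^\ab\otimes_RN\to M^\ord\to0,
\end{equation}
and $\delta_2=\ve\delta_1$ on its first term.
\end{thm}

\begin{proof}
Put $W=\cV(M)$ and $M_0=\ker(M\to M_{G^1})=\LL(W)$. Since $M^U=0$, sequence \eqref{six} and Lemma \ref{ff} give
\[
0\to M_{G^1}\to W/\cc W\to M^\ord\to0 .
\]
So it remains to construct the action of $M_2(R)$. Note that $\dd W/\cc W\subset M_{G^1}$ by (C2).

We first show that the submodule $W[\cc]$ killed by $\cc$ is zero. By (V3) it is $\cV(\cI(D))$ for some $D$. By Lemmas \ref{ff} and \ref{extend}, its inclusion in $W$ comes from a map $\cI(D)\to M$. This map vanishes because $M^U=0$.

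Hence $W$ embeds in the left $A$-module $\Hom_A(\cc,W)$, which also has no non-zero element killed by $\cc$. Using Lemma \ref{conductor}, let $W'$ be the image of
\[
M_2(R)\otimes_RW\to\Hom_A(\cc,W),\qquad m\otimes w\mapsto\bigl(c\mapsto(cm)w\bigr).
\]
Then $W\subset W'$, $W'[\cc]=0$ and $\cc W'=\dd W\subset W$. We claim that $W'=W$.

The module $W'$ is a quotient of $r\otimes_RW^{\oplus2}$, with $\Gamma$ acting on $r$ alone. So $M'=\LL(W')$ is defined, and it contains $M_0$. A non-zero map $\cI(D)\to M'$ would give a non-zero submodule of $W'[\cc]$, so $(M')^U=0$. Put $C=M'/M_0$. By \eqref{six},
\[
C^U=\ker(W/\cc W\to W'/\cc W')=\dd W/\cc W\subset M_{G^1}.
\]
The same twist occurs at both ends, so the untwisted action of $T\cap G^1$ on $C^U$ is trivial.

Now $C_{G^1}=0$, and $\cc$ kills $D=\cV(C)=W'/W$. By Lemma \ref{ff} there is a map $C\to\cI(D)$ with $G^1$-trivial kernel and cokernel. By \eqref{six}, the cokernel of $C^U\to\cI(D)^U$ embeds in that of $C\to\cI(D)$. Since $\cI(D)^U$ contains the Weyl conjugate of $D$, the module $D$ is an extension of two modules on which $T\cap G^1$ acts trivially. By Lemma \ref{extend}, the inclusion $M_0\subset M$ extends to $M'$. Applying $\cV$ gives a retraction $W'\to W$. Its kernel is isomorphic to $D$, so it lies in $W'[\cc]=0$. This proves the claim.

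For $m\in M_2(R)$ and $w\in W$ there is therefore a unique $m\cdot w\in W$ with $c(m\cdot w)=(cm)w$ for all $c\in\cc$. For $c,c'\in\cc$ we have $c'cm\in\cc$, so
\[
c'c\,\bigl(m\cdot(m'\cdot w)\bigr)=(c'cm)(m'\cdot w)=(c'cmm')w=c'c\,\bigl((mm')\cdot w\bigr).
\]
As $W[\cc]=0$, this is an action. Its defining property gives uniqueness and functoriality.
\end{proof}

\section{Uniqueness of arithmetic actions}\label{s5}

\begin{thm}\label{free}
Let $M$ be arithmetic over $R[[x_1,\dots,x_d]]$, or arithmetic for $G/\nu$ over $R^+[[x_1,\dots,x_d]]$. Write $\cV(M)=r\otimes_RN$. Then $N$ is finite free over that ring, and $M_{G^1}=0$.
\end{thm}

The proof occupies this section. Let $\m$ be the maximal ideal of the coefficient ring. First, $N$ is finitely generated. Indeed, let $\pi^\vee$ be $\LL$ of an irreducible quotient of $\rbar$, and let $X$ be the kernel of $M/\m M\to(M/\m M)_{G^1}$. Then
\[
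\Hom_\Gamma(\rbar\otimes N/\m N,\cV(\pi^\vee))=\Hom_G(\pi,X^\vee),
\]
and this is finite because $X^\vee$ is admissible. Also $N\ne0$, since $M^{G^1}=0$.

It suffices to treat $G/\nu$. If $M$ is arithmetic for $G$, then the coinvariants $M_\nu$ are arithmetic for $G/\nu$, with associated module $N\otimes_RR^+$. As $M$ is flat over $\OO[\nu]$ and $\cV$ is exact, $N$ is flat over $\OO[\nu]$. The result for $M$ then follows from the fibrewise criterion for flatness and Nakayama's lemma.

From now on $M$ is arithmetic for $G/\nu$ over $S=R^+[[x_1,\dots,x_d]]$. This ring is a normal domain and a complete intersection of dimension $d+9$. Every irreducible $\F$-representation $\sbar$ of $K$ is a summand of some $\so/\varpi$ with $\sigma$ trivial on $\nu$ (for $p=2$, use $\Sym^2$). So $M(\sbar)$ is zero or Cohen--Macaulay of dimension $d+5$.

\subsection{The irreducible case}
Suppose that $\rbar$ is absolutely irreducible. Here we adapt the argument of \cite[\S4]{CEG2}. Let $\pi$ be the supersingular representation with $\cV(\pi^\vee)=\rbar$. It is alone in its block \cite{Pa2}, and $M^{G^1}=0$. So all irreducible subquotients of $M$ are isomorphic to $\pi^\vee$, and $M_{G^1}=0$.

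By \cite{BL,Br} we have $\pi=\cInd_K^G\sbar/(S_p-s,T_p)$ for some $\sbar$ and $s$, and the sequence $S_p-s,T_p$ is regular on $\cInd_K^G\sbar$. Let $R_0$ be the unframed analogue of $R^+$, with maximal ideal $\m_0$ and universal deformation $r_0$. Since $R_0$ is generated by traces, $\Gamma\times Z$ topologically generates the $\OO$-algebra $M_2(R_0)$. Lemma \ref{ff} therefore gives
\[
M(\sbar)/(S_p-s,T_p)=\Hom_G(\pi,M^\vee)^\vee=N/\m_0N .
\]
The ring $S/\m_0S$ is regular of dimension $d+3$. Hence $S_p-s,T_p$ is a regular sequence on $M(\sbar)$, and $N/\m_0N$ is free over $S/\m_0S$.

By (AA2), $\Ext^1_{G/\nu}(\pi,M^\vee)$ is dual to the first Koszul homology of this sequence on $M(\sbar)$, so it vanishes. Thus $M$ is projective in its block. If $F\to N$ is a surjection from a product of copies of $R_0$, then $\LL(r_0\otimes_{R_0}F)\to M$ splits. Applying $\cV$ shows that $N$ is flat over $R_0$. So $N$ is free over $S$.

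\emph{For the rest of this section $\rbar$ is reducible.}

\begin{lem}\label{depth}
$N$ is a maximal Cohen--Macaulay $S$-module, and $\depth M^\ord\ge d+8$.
\end{lem}

\begin{proof}
The module $M^\ord$ is finite over $S$ by \eqref{ordseq}. By Lemma \ref{hida}(1) it is flat over the three-dimensional Cohen--Macaulay ring $\OO[[T_0/\nu]]$, with closed fibres of depth at least $d+5$. This gives the second claim.

Choose $f_1,\dots,f_{d+5}\in\m$ forming a regular sequence on $\bigoplus_{\sbar}M(\sbar)$. An endomorphism of a projective $\F[[K/\nu]]$-module that is injective on the cosocle is split injective. So $\varpi,f_1,\dots,f_{d+5}$ is regular on $M$, and hence on $N$. The quotient $X_0$ of $M$ is finite free over $\F[[H]]$, for a small open $H\subset K$.

Suppose that $j\le2$ and that we have divided by $j$ further regular elements. The quotient $X_j$ has projective dimension at most $j$ over $\F[[H]]$. By \eqref{grade}, $\Ext^{\le2}_{\F[[H]]}(-,\F[[H]])$ kills $G^1$-trivial objects and the duals of principal series. It also kills the duals of special series, because $\dim H=4$. So none of these maps non-trivially to $X_j$. In particular $X_j^{G^1}=0$, and by Lemma \ref{ff} no character embeds in $\cV(X_j)$. Hence $\cV(X_j)$ has positive depth. An element of $\m$ that is regular on it has $G^1$-trivial kernel on $X_j$, so it is regular on $X_j$. This produces three more regular elements, and $\depth N\ge d+9$.
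\end{proof}

If $p$ is odd and $\rbar$ is scalar, then $S$ is regular, so $N$ is free. Also $M_{G^1}=0$ by the last clause of Theorem \ref{morita}. We exclude this case from now on.

\subsection{The scheme of stable lines}
Let $\PP=\PP^1_S$, with universal quotient $\sO(1)$ of $r$. Let $Y\subset\PP$ be the closed subscheme where the universal line is $\Gamma$-stable. On $Y$ we have characters $\delta_1$ on the line and $\delta_2$ on the quotient. Put $\theta=\delta_1\delta_2^{-1}\ve^{-1}$, which is trivial on $\nu$, and put $\cF=r^\ab\otimes_RS$.

Call a point of $\Spec S$ or of $Y$ \emph{scalar} if $r$ is scalar there. The scheme $Y$ parametrizes rank one quotients of $\cF$ over $\Spec(A/\cc\otimes_RS)$, and the fibres of $\cF$ have dimension at most one at non-scalar points. So, away from the scalar locus, $Y$ is finite over $\Spec S$ and $\cF$ is the invertible sheaf $\sO_Y(1)$. There we view \eqref{ordseq} as a sequence of sheaves on $Y$.

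For $\kappa=\kappa_{a,0}$, let $Y_\kappa\subset Y$ be the locus where $\delta_1=\ve^a$ and $\delta_2=\ve^{a-1}$ on $\Zp^\times$. Let $Y^\st\subset Y_\kappa$ be defined by $\theta=1$, and let $Y^\cris$ be the closure of its complement in $Y_\kappa$.

We need local equations. Let $\chi:\Gamma\to B^\times$ be a character valued in a complete local noetherian $\OO$-algebra with finite residue field. Its continuous cochains of degree at least one form the fibre of $R\Gamma(\Gamma,\chi)\to B$, a perfect complex in degrees $1$ and $2$. By Tate duality and the Euler characteristic formula, for finite $B$-modules $D$ we get
\begin{equation}\label{Z1}
Z^1(\Gamma,\chi\otimes D)=\begin{cases}D^2&\text{if }\bar\chi\ne\omega,\\ \ker(D^3\to D)&\text{if }\bar\chi=\omega.\end{cases}
\end{equation}
In the second case the coefficients of the map generate the ideal defining $\chi=\ve$. After a change of basis they may be any three generators of that ideal.

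Let $y\in Y$ be a closed point, and extend scalars so that it is rational. The pair $(\bar\delta_1,\bar\delta_2)$, subject to $\theta|_\nu=1$, has deformation ring $\Lambda=\OO[\mu][[u_0,u_1,a_0,a_1]]$. Here $\mu\cong\nu$ records $\delta_1|_\nu$, the variables $u_0,a_0$ record $\delta_1,\theta$ at $1+2p$, and $u_1,a_1$ record them at $p$. If $\bar\theta=1$ we take $a_0=\theta(1+2p)-1$ and $a_1=\theta(p)-1$. With $t$ a coordinate on $\PP^1$, formula \eqref{Z1} shows that $\widehat{\sO}_{Y,y}$ is
\begin{equation}\label{eqs}
\begin{cases}\Lambda[[t,\underline x,z_0,z_1]]&\text{if }\bar\theta\ne1,\\
\text{a completion of }\Lambda[[t,\underline x]][z_0,z_1,z_2]/(a_0z_0+a_1z_1)&\text{if }\bar\theta=1.\end{cases}
\end{equation}
Every point of $Y$ specializes to a closed point, and completion is faithfully flat with regular fibres. We can therefore read off the following.
\begin{itemize}
\item[(Y1)] $Y$ is a local complete intersection of pure dimension $d+8$, flat over $\OO[[T_0/\nu]]$. Its generic points are not scalar.
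\item[(Y2)] The fibres of $Y\to\Spec\OO[\mu]$ are regular outside the locus $\Xi$ given by $\theta=1$ and $z_0=z_1=0$.
\item[(Y3)] Where $\bar\theta=1$, the scheme $Y_\kappa$ is the hypersurface $a_1z_1=0$ in a regular scheme, with $Y^\st=\{a_1=0\}$ and $Y^\cris=\{z_1=0\}$. Both are regular of dimension $d+6$, if non-empty.
\item[(Y4)] At a point of characteristic zero with $\theta=1$, the representation $r$ is split if and only if the point lies in $\Xi$.
\end{itemize}
For (Y4), note that coboundaries lie in the kernel of $(a_0,a_1,0):\Lambda^3\to\Lambda$. Where $\theta=1$ they therefore lie in the $z_2$-axis, and in characteristic zero they span it.

By (Y1) and Lemma \ref{depth}, $M^\ord$ is Cohen--Macaulay of dimension $d+8$.

\begin{lem}\label{support}
For $\sigma=\sigma_{a,0}$, the module $M(\so)^\ord$ is supported on the image of $Y^\cris$. Moreover $\dim M_{G^1}\le d+5$.
\end{lem}

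\begin{proof}
The general points are dense in the support of $M(\so)^\ord$. By \S\ref{general} they lift to points of $Y_\kappa$ with $\theta\ne1$. This gives the first claim.

Via the determinant, $M_{G^1}$ is an $\OO[[\Zp^\times]]$-module. Each irreducible component of $\Spec\OO[[\Zp^\times]]$ contains a character $x\mapsto x^a$, cut out on it by one equation. So it suffices to show that $M_{G^1}(\so)$ has dimension at most $d+4$ for $\sigma=\sigma_{a,0}$. This module is a quotient of $M(\so)^\ord$, because $T_p$ acts on $G^1$-invariant vectors as $(p+1)\diag(p,1)$.

Let $y\in Y^\cris$ lie over a point of its support. By Theorem \ref{morita}, $r_y$ has a subcharacter $\delta$ with quotient $\ve\delta$. So $\theta$ is $1$ or $\ve^{-2}$ at $y$. As $\theta$ is unramified on $Y_\kappa$ and $\ve(p)=1$, we get $\theta=1$. If $y$ has characteristic zero, then $r_y$ has two different subcharacters, so it is split and $z_0=0$. Thus $y$ lies in one of the two subsets $\{a_1=\varpi=0\}$ and $\{a_1=z_0=0\}$ of $Y^\cris$. Both have codimension two.
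\end{proof}

\subsection{Tate homology}
A maximal Cohen--Macaulay module $N'$ over a Gorenstein local ring $B$ has a complete resolution. This is an exact complex $P_\bullet$ of finite free modules with $N'=\operatorname{coker}(P_1\to P_0)$. Put $\hT_i(F)=H_i(F\otimes_BP_\bullet)$. It equals $\Tor_i^B(F,N')$ for $i\ge1$, and it vanishes if $F$ has finite flat dimension. Unless we say otherwise, $B=S$ and $N'=N$.

\begin{lem}\label{acyclic}
Let $B'$ be a noetherian $B$-algebra, $J\subset B'$ an ideal and $F$ a finite $B'$-module. Let $F\otimes_BN'\to X$ be a surjection of $B'$-modules. Suppose that its kernel and all the $\hT_i(F)$ are supported on $V(J)$, and that $F$ and $X$ have $J$-depth at least $h\ge1$. Then the kernel is $\hT_0(F)$, and $\hT_{-j}(F)=0$ for $1\le j\le h-1$.
\end{lem}

\begin{proof}
Both the kernel and $\hT_0(F)=\ker(F\otimes N'\to F\otimes P_{-1})$ equal the $J$-power torsion of $F\otimes N'$. So there is a complex $X\to F\otimes P_{-1}\to F\otimes P_{-2}\to\cdots$, starting in degree $0$, with $j$-th cohomology $\hT_{-j}(F)$ for $j\ge1$. Its cohomology is $J$-power torsion, so it is quasi-isomorphic to its local cohomology along $J$. By the depth assumption, the latter lies in degrees at least $h$.
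\end{proof}

\begin{prop}\label{offscalar}
The modules $\hT_i(\cF)$ and $M_{G^1}$ are supported on the scalar locus.
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the ideal of $Y$ in the completed local ring of $\PP$ at a closed point. It has height two. In a basis adapted to the line, the lower left entry of $r$ gives a cocycle in $Z^1(\Gamma,\delta_2\delta_1^{-1}\otimes\mathfrak a/\mathfrak a^2)$ whose values generate $\mathfrak a/\mathfrak a^2$. By \eqref{Z1}, $\mathfrak a$ has three generators. Moreover two suffice locally outside $\Sigma=\{\delta_2=\ve\delta_1\}$, so the sheaves $\hT_i(\sO_Y)$ are supported on $\Sigma$. By \eqref{eqs}, $\Sigma$ has codimension at least two in $Y$. (If $\bar\theta=1$, then on $\Sigma$ we have $a_1=0$, and $a_0$ is a non-zero constant.)

The Koszul complex on three generators is perfect. Its homology is $\sO_Y$ in degree $0$ and $\Ext^2(\sO_Y,\sO_\PP)$ in degree $1$. The latter is locally isomorphic to $\sO_Y$, since $Y$ and $\PP$ are Gorenstein. So locally $\hT_{i+2}(\sO_Y)\cong\hT_i(\sO_Y)$.

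Suppose that the union of the supports of these sheaves has a non-scalar generic point $y$. Put $h=\dim\sO_{Y,y}\ge2$. The quotient of $\sO_Y\otimes N$ by $\hT_0(\sO_Y)$ embeds in a free $\sO_Y$-module. By Lemma \ref{support} it follows that $M_{G^1}\subset\hT_0(\sO_Y(1))$ near $y$. So Lemma \ref{acyclic} applies to \eqref{ordseq} at $y$. If $h\ge3$, it gives $\hT_{-1}=\hT_{-2}=0$. If $h=2$, then $M_{G^1}$ vanishes at $y$ by Lemma \ref{support}, and it gives $\hT_0=\hT_{-1}=0$. In either case periodicity contradicts the choice of $y$. Hence all $\hT_i(\sO_Y)$, and with them $M_{G^1}$, vanish at non-scalar points.
\end{proof}

This proves that $M_{G^1}=0$ unless $p=2$ and $\rbar$ is scalar. For that case we need equations that are global on $\PP^1$.

\subsection{Equations in the scalar case}\label{scalareq}
Let $p=2$ and let $\rbar$ be scalar. After an unramified twist, $\rbar$ is trivial. The maximal pro-$2$ quotient of $\Gamma$ has three generators and one relation. Choose generators $g_0,g_1,g_2$ lifting $5,2,-1\in\mathbb Q_2^\times$. Comparing abelianizations, we may take the relation $\varrho$ to be $g_2^2$ times an element of the commutator subgroup.

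Let $Q$ be the regular ring parametrizing $x_1,\dots,x_d$ and triples of matrices $g_i$ that lift the identity and have $\det g_2=-1$. Then $\varrho\in\SL_2(Q)$, and $S$ is the quotient of $Q$ by the regular sequence $\varrho_{11}-1,\varrho_{12},\varrho_{21}$. Murthy's theorem \cite{Mu,Li} says that over such a ring, if $\Tor_i$ of two finite modules vanishes for four consecutive positive $i$, then it vanishes for all larger $i$. Applied to the cosyzygies of $N$, it gives
\begin{equation}\label{murthy}
\hT_{-4}(F)=\dots=\hT_{-1}(F)=0\quad\Longrightarrow\quad\hT_i(F)=0\ \text{ for all }i\ge0 .
\end{equation}

On $\PP^1_Q$, the line is stable under $g_i$ where the section $c_i(v)=\det(g_iv,v)$ of $\sO(2)$ vanishes. Where all three vanish and $\delta_1(g_2)^2=1$, the matrix $\varrho-1$ is a section of the subbundle $\sO(-2)\subset\mathfrak{sl}_2\otimes\sO$ of maps from the quotient to the line. Its zero locus is $Y$. These five equations cut out $Y$ in codimension five, so by adjunction $\omega_Y\cong\sO_Y(2)$.

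Take $\kappa=\kappa_{0,0}$. Let $\widetilde Y\subset\PP^1_Q$ be the locus where the $c_i$ vanish and $g_0,g_2$ have the diagonal entries prescribed by $\kappa$. It is regular of dimension $d+7$, with canonical sheaf $\sO(4)$. In it $Y_\kappa$ is the divisor of $\varrho-1$, of class $\sO(-2)$. By (Y3), $Y^\st$ is the whole principal divisor $a_1=0$, so $Y^\cris$ has class $\sO(-2)$. Hence $\omega_{Y^\cris}\cong\sO_{Y^\cris}(2)$, and there are exact sequences
\begin{equation}\label{two}
0\to\sO_{Y^\st}(2)\to\sO_{Y_\kappa}\to\sO_{Y^\cris}\to0,\qquad
0\to\sO_{Y^\cris}\to\sO_{Y_\kappa}\to\sO_{Y^\st}\to0 .
\end{equation}

\begin{lem}\label{CM}
In the situation of \S\ref{scalareq}, $\cF=H^0(Y,\sO(1))$, and this module is Cohen--Macaulay of dimension $d+8$. The module $\cF^\cris=H^0(Y^\cris,\sO(1))$ is Cohen--Macaulay of dimension $d+6$.
\end{lem}

\begin{proof}
On any closed subscheme of $\PP$ we have $H^1(\sO(j))=0$ for $j\ge-1$. On $Y$ and on $Y^\cris$ the sheaf $\sO(1)$ is a square root of the dualizing sheaf. By Grothendieck duality each of the two modules of sections is its own dual up to shift, so it is Cohen--Macaulay.

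Let $\cK$ be the Koszul complex of $c_0,c_1,c_2$ on $\PP$. Its homology is $\sO_Y$ in degree $0$ and $\mathcal Ext^2(\sO_Y,\sO(-6))=\omega_Y(-4)=\sO_Y(-2)$ in degree $1$. As $H^1(\sO_Y(-1))=0$, the degree zero hypercohomology of $\cK(1)$ is $H^0(Y,\sO(1))$. Computed from the terms of $\cK(1)$, it is the cokernel of
\[
H^1(\sO(-3))^{\oplus3}\to H^0(\sO(1))=r\otimes_RS .
\]
The three components of this map are the B\'ezout matrices of the pairs $(c_i,c_j)$. These are the commutators $[g_i,g_j]=g_ig_j-g_jg_i$, by the identity
\[
c_i(v)c_j(w)-c_j(v)c_i(w)=\det(v,w)\det([g_i,g_j]v,w).
\]
So $r\otimes S\to H^0(Y,\sO(1))$ is surjective, with kernel contained in $\cc(r\otimes S)$. It factors through $\cF$, which proves the equality.
\end{proof}

\begin{prop}\label{ihara}
In all cases $M_{G^1}=0$ and $\cF\otimes^{\mathrm L}_SN=M^\ord$.
\end{prop}

\begin{proof}
By Proposition \ref{offscalar} we may assume that we are in the situation of \S\ref{scalareq}. The scalar locus $V(J)$ lies in characteristic two, since $\det g_2=-1$, and it has dimension $d+2$. So $\cF$ and $M^\ord$ have $J$-depth $6$. Apply Lemma \ref{acyclic} to \eqref{ordseq}, and then \eqref{murthy}.
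\end{proof}

Let $n$ be the generic rank of $N$. Call $y\in Y$ \emph{good} if $N\otimes_Sk(y)$ has dimension $n$, that is, if $N$ is free at the image of $y$. To prove Theorem \ref{free} it suffices to find one good closed point. The generic points of $Y$ are good, since they map to primes of height one in the normal ring $S$.

Take $\sigma=\sigma_{a,0}$. By Proposition \ref{ihara} and Lemma \ref{hida}(3), we have a surjection
\begin{equation}\label{surj}
(\cF\otimes_SN)_\kappa=M^\ord_\kappa\to M(\so)^\ord
\end{equation}
whose kernel is killed by $\theta(p)-1$. This element is injective on the target, since it vanishes at no general point.

\begin{prop}\label{good}
A non-scalar point $y\in Y$ is good if $y\notin\Xi$ or $y\in Y^\cris$.
\end{prop}

\begin{proof}
The module $N\otimes_S\sO_{Y,y}\cong M^\ord_y$ is maximal Cohen--Macaulay over $\sO_{Y,y}$ and flat over $\OO[[T_0/\nu]]$, hence over $\OO[\mu]$. If $y\notin\Xi$, its restriction to the fibre over $\Spec\OO[\mu]$ is free by (Y2). So the module itself is free, and its rank is $n$ because generic points are good.

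If $y\in\Xi$ has characteristic zero, then $r_y$ is split. Its other stable line has $\theta=\ve^{-2}\ne1$, so it gives a good point with the same image. Thus $y$ is good.

Finally, suppose that the set of points of $Y^\cris$ that are not good has a non-scalar generic point $y$. By the above, $a_1=z_0=\varpi=0$ at $y$, so $F=\sO_{Y^\cris,y}$ has dimension at least three. Let $B=\sO_{Y_\kappa,y}$ and $N'=N\otimes_SB$, which is maximal Cohen--Macaulay over $B$. The map \eqref{surj} factors through a surjection $F\otimes_BN'\to M(\so)^\ord_y$ with torsion kernel. By the choice of $y$, this kernel and the Tate homology of $F$ and $N'$ over $B$ have finite length. By (AA3) the target is maximal Cohen--Macaulay, hence free, over the regular ring $F$.

Lemma \ref{acyclic} gives $\hT_{-1}(F)=\hT_{-2}(F)=0$. As $B$ is a hypersurface, Tate homology over $B$ is periodic of period two, so $\hT_0(F)=0$. Thus $F\otimes_BN'$ is free. Its rank is $n$, since the generic points of $Y^\cris$ lie outside $\Xi$. This is a contradiction.
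\end{proof}

A closed point of $\Xi$ lies on $Y^\cris$ for a suitable $a$. So Theorem \ref{free} is proved unless $p=2$ and $\rbar$ is scalar.

\subsection{End of the proof}
Return to the situation of \S\ref{scalareq}. By (Y1) and flat base change, Proposition \ref{ihara} gives
\[
R\Gamma(Y_\kappa,\sO(1))\otimes^{\mathrm L}_SN=M^\ord\otimes^{\mathrm L}_{\OO[[T_0/\nu]],\kappa}\OO,
\]
which is concentrated in degree zero.

The same holds for $Y^\cris$. Indeed, by \eqref{two} the map $\cF_\kappa=H^0(Y_\kappa,\sO(1))\to\cF^\cris$ is surjective, with kernel killed by $a_1$. So \eqref{surj} factors through a surjection $\cF^\cris\otimes_SN\to M(\so)^\ord$. By Proposition \ref{good}, its kernel and all $\hT_i(\cF^\cris)$ are supported on the scalar locus $V(J)$. This locus meets the image of $Y^\cris$ in dimension $d+1$, so $\cF^\cris$ and $M(\so)^\ord$ have $J$-depth $5$. Lemma \ref{acyclic} and \eqref{murthy} give $\Tor_i^S(\cF^\cris,N)=0$ for $i\ge1$.

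Put $\cT_i=\mathcal Tor_i^S(\sO_{Y_\kappa},N)$ and $\cT^\cris_i=\mathcal Tor_i^S(\sO_{Y^\cris},N)$. Since $\PP$ has cohomological dimension one, the hypercohomology spectral sequences degenerate. So $\cT_i(1)$ and $\cT^\cris_i(1)$ have no cohomology for $i\ge2$. If $\mathcal A$ and $\mathcal B$ are coherent sheaves such that $\mathcal A(1)$ and $\mathcal B(1)$ have no cohomology, then
\begin{equation}\label{slope}
\Hom(\mathcal A,\mathcal B(-j))=0\qquad(j\ge1),
\end{equation}
because $\mathcal A(2)$ is globally generated and $\mathcal B(2-j)$ has no sections.

On $\widetilde Y$, the three equations of $S$ in $Q$ form a regular section of the subbundle $\sO(-2)\subset\sO^3$. The quotient bundle is $\sO(1)^2$. The Koszul complex therefore gives
\[
\mathcal Tor_q^Q(\sO_{\widetilde Y},S)=\sO_{Y_\kappa}\otimes\textstyle\bigwedge^q(\sO(-1)^2),
\]
and the change of rings spectral sequence reads
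\[
E^2_{i,q}=\cT_i(-q)^{\oplus\binom2q}\ \Longrightarrow\ \mathcal Tor^Q_{i+q}(\sO_{\widetilde Y},N).
\]
Its differentials increase $q$, so by \eqref{slope} they vanish for large $i$. The abutment vanishes in large degrees because $Q$ is regular. Hence $\cT_i=0$ for large $i$.

Now \eqref{two} gives $\cT^\cris_i\cong\cT^\cris_{i+2}(-2)$ for large $i$, and \eqref{slope} forces $\cT^\cris_i=0$. So $\sO_{Y^\cris}\otimes^{\mathrm L}_SN$ is bounded. As $Y^\cris$ is regular, $k(y)\otimes^{\mathrm L}_SN$ is bounded for a closed point $y\in Y^\cris$. Thus $N$ has finite projective dimension. Being maximal Cohen--Macaulay, it is free. This completes the proof of Theorem \ref{free}. \qed

\section{Existence, and the patched module}\label{s6}

\begin{prop}\label{exists}
The module $L$ is arithmetic over $R$.
\end{prop}

\begin{proof}
Let $p$ be odd. The patched module of \cite{CEG1} exists for every $\rbar$, and its coefficient ring is the completed tensor product of $R$ with an $\OO$-flat ring. It is arithmetic by \cite[Prop.~2.10, Lem.~4.17, Lem.~4.18, Thm.~4.19]{CEG1}. Restrict to $R[[x_1,\dots,x_d]]$ as in \S\ref{s3}. By Theorem \ref{free} the module becomes $L[[x_1,\dots,x_d]]^{\oplus n}$ with $n\ge1$, and each axiom descends to $L$.

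Let $p=2$. We use Tung's patched module $\widetilde M$ for $\rbar$ \cite{Tu2}, with a central character $\psi$ that is trivial on $\mathbb Z_2^\times$. It is a module over a flat algebra over the fixed determinant quotient $R^\psi$ of $R$. It satisfies the versions of (AA1)--(AA4) with central character $\psi$, the last two for potentially crystalline types. We pass from $\widetilde M$ to $L$ in three steps.

\emph{Step 1: the group $G/\nu$.} Let $\chi:\mathbb Q_2^\times/\nu\to\OO[[y_0,y_1]]^\times$ be the universal deformation of the trivial character, with $\chi(5)=1+y_0$ and $\chi(2)=1+y_1$. Put $M=\widetilde M\wtimes(\chi\circ\det)^{-1}$. The ring $R^+$ acts on it through the finite map $R^+\to R^\psi[[y_0,y_1]]$ given by $r\otimes\chi$. The map $g\mapsto(g,\det g)$ identifies $K/\nu$ with an open subgroup of $\mathrm{PGL}_2(\mathbb Z_2)\times\mathbb Z_2^\times/\nu$, so $M$ is projective over $K/\nu$.

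Each $M(\sbar)$ is an extension of two copies of $\widetilde M(\sbar)[[y_1]]$, so it is Cohen--Macaulay. For even $b$, exactly two characters $\chi_i$ of $\mathbb Z_2^\times/\nu$ have square $x^{2a+b}$, and they are locally algebraic. The modules $M(\so)$ and $\bigoplus_i\widetilde M(\so\otimes\chi_i^{-1}\circ\det)[[y_1]]$ agree after inverting $2$. Hence $M$ is arithmetic for $G/\nu$. By Theorem \ref{free}, so is $L^+=\LL(r\otimes_RR^+)$.

\emph{Step 2: the group $G$.} We have $L^+/\varpi=\LL(r\otimes_{\OO[\nu]}\F)$. Let $0\to\F\to D\to D'\to0$ be an exact sequence of $\OO[\nu]$-modules of finite length. The kernel of $\LL(r\otimes D)\to\LL(r\otimes D')$ contains $L^+/\varpi$ with $G^1$-trivial quotient. By Lemma \ref{extend} this quotient splits off, so it is zero. By induction the functor $D\mapsto\LL(r\otimes D)$ is exact. Passing to the limit, $L$ is flat over $\OO[\nu]$ and $L_\nu=L^+$.

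So $L$ satisfies (AA1) and (AA2), and it satisfies (AA3) and (AA4) for even $b$. Every $L(\so)$ is $\OO$-flat, with reduction filtered by modules $L^+(\sbar)$. It is therefore zero or Cohen--Macaulay of dimension $6$.

\emph{Step 3: odd $b$.} Let $X=L(\so)[1/p]$, and let $B$ be the image of $R\otimes\cH(\sigma)$ in $\End X$. All associated primes of $B$ have dimension $5$. It suffices to find a dense set of closed points $(x,\lambda)$ at which $B$ is regular, $x$ lies on $R(\sigma)$, and $\lambda=x\circ\eta$. At any closed point, $\Psi_\lambda$ maps non-trivially to an irreducible constituent of $\Pi(L)[\m_x]$.

Suppose that $\lambda$ is not general. As $b\ge1$, the value $\lambda(T_p)$ is not a unit. So the constituent is not a subquotient of a unitary principal series, and $r_x$ is irreducible. By the compatibility of the $p$-adic and classical correspondences \cite[Thm.~1.3]{CDP1}, $r_x$ is the crystalline representation determined by $\lambda$. Such points form a set of dimension at most $1+3$, and we discard them.

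For general $\lambda$, Lemma \ref{ff} shows that $X/\m_\lambda X$ is dual to $\Hom_{\Gamma\times Z}(r,\cV(\widehat\Psi_\lambda))$. In the first case of \S\ref{general}, it is thus an invertible module on the locus of lifts isomorphic to $\cV(\widehat\Psi_\lambda)$. In the second, it is an invertible module on the locus of lifts that are extensions of $\delta_2$ by $\delta_1$. Both loci are regular of dimension $3$, and both consist of crystalline points with $\lambda=x\circ\eta$; for the second this uses $b\ge1$. So $X$ is locally isomorphic to $B$, and $B/\m_\lambda B$ is regular of dimension $3$. As $\m_\lambda$ has two generators, $B$ is regular at these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{exists}, $L$ is arithmetic, so $L(\so)[1/p]$ is locally free. Its fibre at a general point $x$ is dual to $\Hom_\Gamma(r_x,\cV(\widehat\Psi_\lambda))$, which is one-dimensional. This proves (1).

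Choose $R[[x_1,\dots,x_d]]\to R_\infty$ as in \S\ref{s3}. A finite $R_\infty$-module $N$ is free over this power series ring if and only if it is $R$-flat and $N/\m_RN$ has depth $d$. Equivalently, it is $R$-flat and maximal Cohen--Macaulay. For non-zero $N$ of this kind, $L\wtimes_RN$ is arithmetic by (1).

Conversely, let $M$ be arithmetic. By Theorem \ref{morita}, $\cV(M)=r\otimes_RN$, and $R_\infty$ acts on $N$ by functoriality. By Theorem \ref{free}, $N$ is of the above kind and $M_{G^1}=0$. Hence $M=\LL(r\otimes_RN)=L\wtimes_RN$. Full faithfulness follows from Lemma \ref{ff} and Theorem \ref{morita}. This proves (2), and (3) follows from (1) and (2).
\end{proof}

\begin{cor}
Let $M=L\wtimes_RN$ be arithmetic, for example the patched module of \cite{CEG1}.
\begin{enumerate}
\item Let $y$ be a closed point of $R_\infty[1/p]$, with image $x$ in $\Spec R[1/p]$. Then $\Pi(M)[\m_y]$ is a sum of $\dim_{k(y)}N\otimes k(y)$ copies of $\Pi(L)[\m_x]\otimes_{k(x)}k(y)$. Moreover $\cV(\Pi(L)[\m_x])=r_x$, whether or not $r_x$ is irreducible.
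\item The representation $M^\vee[\m_{R_\infty}]$ contains no character. For $\pi$ irreducible and infinite-dimensional,
\[
\Hom_G(\pi,M^\vee[\m_{R_\infty}])=\Hom_{\Gamma\times Z}(\rbar\otimes N/\m_{R_\infty}N,\cV(\pi^\vee)).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Specialize $L\wtimes_RN$, and use the exactness of $\cV$ and Lemma \ref{ff}.
\end{proof}

\begin{cor}\label{scalarcor}
Let $p$ be odd and $\rbar\cong\mat{1}{*}{0}{1}$, split or not. Let $\widetilde P$ be a projective envelope in $\CC$ of the dual of $\Ind_{\bar B}^G(1\otimes\omega)$, and put $\widetilde E=\End(\widetilde P)$. Then $\widetilde E^{\mathrm{op}}$ is the universal Cayley--Hamilton algebra of $\rbar$, and
\[
M_\infty\cong(N\oplus N)\wtimes_{\widetilde E}\widetilde P,
\]
where $\Gamma$ acts on $N\oplus N$ through $r$. If $R_\infty$ is a power series ring over $R$, then $N\cong R_\infty$, and this is the formula conjectured in \cite[\S6]{CEG2}.
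\end{cor}

\begin{proof}
The block has a single irreducible object, which is not a character. With a fixed central character, $\cV$ of the projective envelope is free of rank one over its endomorphism ring, and the Galois action identifies the opposite of that ring with the Cayley--Hamilton algebra (\cite[\S9]{Pa1}, \cite[\S1.2]{PT}). As $p$ is odd, deformations of the trivial character have unique square roots. Twisting by these shows that letting the central character vary tensors both rings with the deformation ring of the trivial character. So the same statements hold for $\widetilde P$.

It follows that $\cV(r\wtimes_{\widetilde E}\widetilde P)=r$, and so $L=r\wtimes_{\widetilde E}\widetilde P$. Now apply Theorem \ref{main}. The patched module satisfies the multiplicity one condition by \cite[Lem.~4.18]{CEG1}.
\end{proof}

\section{Several copies of $\GL_2(\Qp)$}\label{s7}

Let $\rbar_1,\dots,\rbar_m$ be arbitrary residual representations, with associated $R_i$, $r_i$ and $L_i$. In this section $G=\GL_2(\Qp)^m$, $R=\wtimes_iR_i$ and $L=\wtimes_iL_i$. Definition \ref{def} makes sense with $K=\GL_2(\Zp)^m$, $\sigma=\boxtimes_i\sigma_i$ and $R(\sigma)=\wtimes_iR_i(\sigma_i)$. This is the setting of patching at all places above a totally split prime, as in \cite{GN}.

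\begin{thm}\label{products}
Theorem \ref{main} holds for $G=\GL_2(\Qp)^m$.
\end{thm}

\begin{proof}
Part (1) and full faithfulness follow factor by factor. We must show that an arithmetic $M$ has the stated form, and we use induction on $m$. Write $G=G_1\times G'$, and similarly for $K$, $R$ and $L$. Let $\tau$ run over the lattices $\so$ for $K'$. We use $\cV$ and ordinary parts with respect to $G_1$.

By capture for $K_1$, the ring $R'$ acts on $M(\tau)$ through $R'(\tau)$, and $\cH(\tau)$ acts through $\eta$. So $M(\tau)$ is zero or arithmetic for $G_1$ over $R_\infty\otimes_{R'}R'(\tau)$. The functor $\cV$ is exact, and by \eqref{six} the ordinary part is exact on modules without $U$-invariants. Hence $\cV(M)$ and $M^\ord$ are projective over $K'$. By capture for $K'$, conditions (C1) and (C2) pass from the $M(\tau)$ to $M$. The vanishing of coinvariants under the first $\SL_2(\Qp)$ passes to $M$ by Nakayama's lemma.

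Theorem \ref{morita} now gives $M=\LL(r_1\otimes_{R_1}N')$. Here $N'$ is an $R_\infty[G']$-module that is projective over $K'$, and $N'(\tau)$ is the module attached to $M(\tau)$. The latter is maximal Cohen--Macaulay and flat over $R_1$. So $N'$ is projective over $R_1[[K']]$, we have $M=L_1\wtimes_{R_1}N'$, and $N'$ is arithmetic for $G'$ over $R_\infty$. By induction $N'=L'\wtimes_{R'}N$, with $N$ maximal Cohen--Macaulay.

It remains to show that $N$ is flat over $R$. It is flat over $R_1$, because $N'$ is and Colmez's functors for the other factors are exact. After enlarging $E$, choose a point $R_1\to\OO$. Then $N'\otimes_{R_1}\OO$ is arithmetic for $G'$, so $N\otimes_{R_1}\OO$ is flat over $R'$ by induction. The fibrewise criterion for flatness completes the proof.
\end{proof}

\end{document}
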